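\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Kd}{{\rm Kd}}
\newcommand{\Ld}{{\rm Ld}}
\newcommand{\Kdim}{{\rm Kdim}}
\newcommand{\Sdim}{{\rm Sdim}}
\newcommand{\GKdim}{{\rm GKdim}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\op}{{\rm op}}
\newcommand{\wh}{\widehat}

\title[]{A transcendence degree that detects infinite extensions of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an integer-valued transcendence degree for division algebras that is unchanged by finite-dimensional extensions and grows by at least one under every infinite-dimensional extension. We use it to prove Zhang's conjecture on chains of division subalgebras for Weyl algebras, enveloping algebras, quantized enveloping algebras, and all domains with a finitely generated commutative associated graded ring. By a separate argument we prove the conjecture for arbitrary domains of cubic growth, and we show that the lower transcendence degree of a division algebra never lies strictly between $1$ and $2$.
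\end{abstract}
\maketitle

\section{Introduction}

An extension of finitely generated fields is finite exactly when the two fields have the same transcendence degree. This is what makes transcendence degree useful in the study of subfields, and it is the property that has been hardest to reproduce for division algebras. Analogues of transcendence degree have been built from growth \cite{GK, BK, Z, Bell2}, from the Krull and homological dimensions of tensor products \cite{Re, St, YZ}, and from towers of Ore extensions \cite{Sc}. To our knowledge, none of them has been shown to drop whenever one passes to a division subalgebra of infinite index.

The closest result is due to Bell \cite{Bell2}. Starting from Zhang's lower transcendence degree $\Ld$, he introduced a two-sided variant $\Ld^*$ and proved that
$$\Ld^*(D)\ \ge\ \Ld(E)+1$$
when $D$ is finitely generated and infinite-dimensional as a left vector space over a division subalgebra $E$. This settled a conjecture of Small on commutative subalgebras. Since the two sides involve different invariants, the inequality cannot be iterated. Bell singled out the same inequality with a single invariant as the property that an ideal transcendence degree should have, chiefly because of its bearing on the following conjecture \cite[Conjecture 8.4]{Z}.

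\medskip
\noindent{\bf Zhang's conjecture.} {\em Let $A$ be a finitely generated domain of finite Gelfand--Kirillov dimension over a field $k$, with quotient division algebra $Q(A)$. Let
\begin{equation}\label{eq: chain}
k=D_0\subseteq D_1\subseteq\cdots\subseteq D_m\subseteq Q(A)
\end{equation}
be finitely generated division subalgebras, each infinite-dimensional as a left vector space over its predecessor. Then $m\le \GKdim(A)$.}
\medskip

Bell \cite{Bell1}, using ideas of Smoktunowicz \cite{Sm}, proved this when $\GKdim(A)<3$. We do not know of an earlier proof even for the second Weyl algebra.

Our main result is that a transcendence degree with the desired property exists. For a division algebra $D$ over $k$, we let $\Kd(D)\in\{0,1,2,\ldots,\infty\}$ be the supremum of the left and right Krull dimensions of the rings $F\otimes_k D$, as $F$ runs over all division algebras over $k$. We call it the \emph{stable Krull degree} of $D$.

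We say that an algebra $A$ is \emph{of PBW type} if it has a filtration for which $\gr A$ is a finite module, on both sides, over an iterated skew polynomial or skew Laurent extension of $k$; see Section \ref{sec: def}. By Noether normalization this holds whenever $\gr A$ is commutative and finitely generated. Thus it covers the Weyl algebras, all factors of enveloping algebras of finite-dimensional Lie algebras, and rings of differential operators on smooth affine varieties in characteristic zero. It also covers the quantized enveloping algebras $U_q(\mathfrak g)$ \cite{DK}.

\begin{thm}\label{thm: main}
Let $k$ be a field and let $E\subseteq D$ be division algebras over $k$.
\begin{enumerate}
\item $\Kd(D)=\Kd(D^{\op})$ and $\Kd(E)\le \Kd(D)$.
\item If $D$ is infinite-dimensional over $E$ on at least one side, then $\Kd(D)\ge \Kd(E)+1$.
\item If $D$ is finite-dimensional over $E$ on at least one side, then $\Kd(D)=\Kd(E)$.
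\item $\Kd(D(t;\sigma,\delta))=\Kd(D)+1$ for every automorphism $\sigma$ and $\sigma$-derivation $\delta$ of $D$ over $k$. If $K$ is a finitely generated field extension of $k$, then $\Kd(K)={\rm trdeg}_k(K)$.
\item If $A$ is a domain of PBW type, then $\Kd(Q(A))$ is finite and is at most $\GKdim(A)$.
\item If $\Kd(D)<\infty$, then every division subalgebra of $D$ is finitely generated.
\end{enumerate}
\end{thm}

The point is that the lower bound (2), which assumes nothing about $E$ or $D$, and the upper bounds in (3)--(5) hold for one and the same invariant. Combining them gives the following result.

\begin{thm}\label{thm: chain}
Let $A$ be a finitely generated domain of finite GK dimension over $k$. Suppose that either
\begin{enumerate}[(a)]
\item $A$ is of PBW type, or
\item $Q(A)$ is reached from $k$ by a finite tower of division algebras in which each step is finite-dimensional or has the form $E\subseteq E(t;\sigma,\delta)$.
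\end{enumerate}
Then Zhang's conjecture holds for $A$. Moreover, the $D_i$ need not be assumed finitely generated, and each step may be assumed infinite-dimensional on either side.
\end{thm}

For the $n$th Weyl algebra the bound $m\le 2n$ is attained. Theorem \ref{thm: main} also shows that, inside a division algebra of finite stable Krull degree, no extension is finite on one side and infinite on the other, and no division subalgebra contains a copy of itself with infinite index (Corollary \ref{cor: artin}).

Measuring $D$ by the dimensions of its tensor products is an idea of Resco \cite{Re} and Stafford \cite{St}, developed further by Schofield \cite{Sc} and by Yekutieli and Zhang \cite{YZ}. Our upper bounds use standard arguments from this circle of ideas. The new step is (2). It rests on the observation that, once $F$ may be enlarged at will, Cohn's embedding theorems provide a Nullstellensatz: every nonzero $(F,D)$-bimodule acquires a one-dimensional quotient.

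We do not prove Zhang's conjecture for all domains of finite GK dimension, and we do not decide Bell's question of whether $\Ld^*$ itself satisfies (2). For domains with no additional structure we have the following estimate, which goes beyond the range treated in \cite{Bell1}.

\begin{thm}\label{thm: cubic}
Let $A$ be a domain of finite GK dimension, generated by a finite-dimensional subspace $V$ containing $1$. If $Q(A)$ contains a chain \eqref{eq: chain} as in Zhang's conjecture with $m\ge 3$, then there is $c>0$ such that
$$\dim_k V^n\ \ge\ c\,n^3(\log n)^{m-3}$$
for infinitely many $n$. Zhang's conjecture holds for every $A$ with $\dim_k V^n=o(n^3\log n)$.
\end{thm}

The same method classifies the division algebras of lower transcendence degree less than $2$. The result is a one-sided, birational counterpart of the two-sided estimates in \cite{Sm, Bell1}.

\begin{thm}\label{thm: gap}
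Let $D$ be a finitely generated division algebra over $k$. Then either $D$ is finite-dimensional over its centre and the centre has transcendence degree at most $1$, or there is a finite-dimensional subspace $V$ containing $1$ such that
$$\dim_k(VW)\ \ge\ \dim_k(W)+\sqrt{\dim_k(W)}$$
for all finite-dimensional subspaces $W$ of $D$. No division algebra has lower transcendence degree strictly between $1$ and $2$.
\end{thm}

Section \ref{sec: def} contains the definitions and the results that we quote. In Section \ref{sec: prop} we prove the Nullstellensatz and the upper bounds. In Section \ref{sec: inf} we prove Theorems \ref{thm: main} and \ref{thm: chain}. Section \ref{sec: estimates}, which is independent of the two sections before it, contains the proofs of Theorems \ref{thm: cubic} and \ref{thm: gap}.

\section{Definitions}
\label{sec: def}

Algebras, their homomorphisms and skew derivations, and unadorned tensor products are over a fixed field $k$, which acts centrally on all bimodules. A division algebra is \emph{finitely generated} if it is so as a division algebra. In a skew polynomial ring $R[t;\sigma,\delta]$, the map $\sigma$ is always an automorphism.

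We write $\Kdim$ for Krull dimension in the sense of Gabriel and Rentschler \cite[Chapter 6]{MR}, except that we put $\Kdim(M)=\infty$ when the Krull dimension of $M$ is an infinite ordinal or does not exist. With this convention the definition takes the following form.
\begin{enumerate}
\item[(K)] $\Kdim(M)\ge 0$ if and only if $M\ne 0$. For $n\ge 0$, $\Kdim(M)\ge n+1$ if and only if $M$ has submodules $M_0\supseteq M_1\supseteq\cdots$ with $\Kdim(M_i/M_{i+1})\ge n$ for all $i$.
\end{enumerate}
If there is a map from the submodules of $M$ to those of $M'$ that preserves strict inclusions, then $\Kdim(M)\le\Kdim(M')$. In particular this holds when $M$ is a subquotient of $M'$. A finite direct sum of copies of $M$ has the same Krull dimension as $M$. If $R$ is right noetherian, then $R[t;\sigma,\delta]$ and $R[t^{\pm1};\sigma]$ are right noetherian and have right Krull dimension at most $\Kdim(R_R)+1$ \cite[1.2.9, 1.4.5, 6.5.4]{MR}.

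Let $F$ and $D$ be division algebras. We regard an $(F,D)$-bimodule $M$ as a right module over $F^{\op}\otimes D$, so that $\Kdim(M)$ refers to its lattice of sub-bimodules. By an \emph{extension} of $F$ we mean a division algebra $F'\supseteq F$. The functor $F'\otimes_F-$ is exact and faithful, so it does not decrease Krull dimension. We define the \emph{stable dimension} of $M$ by
$$\Sdim(M)\ =\ \sup_{F'\supseteq F}\Kdim(F'\otimes_F M).$$
We put
$$\Kd_r(D)\ =\ \sup_F \Kdim(F\otimes D),\qquad \Kd(D)\ =\ \max\left(\Kd_r(D),\Kd_r(D^{\op})\right),$$
where $F$ runs over all division algebras and $F\otimes D$ is viewed as an $(F,D)$-bimodule. This agrees with the definition in the introduction. Note that $\Sdim(F\otimes D)\le \Kd_r(D)$ for every $F$.

We use two theorems of Cohn; see \cite{Co1}, \cite[Chapter 5]{Co2} and \cite[Chapters 2 and 7]{Co3}.
\begin{enumerate}
\item[(C1)] Any family of extensions of a division algebra $F$ embeds, over $F$, in a single extension of $F$.
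\item[(C2)] If $K$ is a division algebra and $U$ is a $(K,K)$-bimodule, then the tensor ring $K\oplus U\oplus (U\otimes_KU)\oplus\cdots$ embeds in a division algebra.
\end{enumerate}
In both cases the relevant ring (the coproduct over $F$, or the tensor ring) is a free ideal ring, and so it embeds in its universal field of fractions. The field $k$ remains central there, because that division ring is generated by a $k$-algebra.

By a \emph{filtration} of an algebra $A$ we mean an increasing family of subspaces $A_\gamma$, indexed by $\mathbb N^r$ with the lexicographic order for some $r\ge1$, such that $1\in A_0$, $A_\gamma A_{\gamma'}\subseteq A_{\gamma+\gamma'}$ and $\bigcup A_\gamma=A$. We say that $A$ is \emph{of PBW type, in $n$ variables}, if for some filtration $\gr A$ is finitely generated as a left and as a right module over a subalgebra $B$ that is obtained from $k$ by $n$ successive skew polynomial or skew Laurent extensions. Such an algebra is noetherian, so it has a quotient division algebra if it is a domain.

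Finally, we recall Zhang's invariant. A \emph{subframe} is a finite-dimensional $k$-subspace containing $1$. For a subframe $V$ and a finite-dimensional subspace $W$ of $D$ we write
$$\partial_V(W)\ =\ \dim_k(VW)-\dim_k(W).$$
Then $\Ld(D)$ is the supremum of the real numbers $d\ge1$ for which there are $V$ and $c>0$ with $\partial_V(W)\ge c(\dim_kW)^{(d-1)/d}$ for all nonzero $W$. It is $0$ if there is no such $d$. Zhang \cite{Z} proved that $\Ld(E)\le\Ld(D)\le\GKdim(D)$ when $E\subseteq D$, and that $\Ld(Q(A))\le\GKdim(A)$ for an Ore domain $A$.

\section{Basic properties}
\label{sec: prop}

Given an embedding $\varphi:D\to F$, let $F_\varphi$ denote $F$ regarded as an $(F,D)$-bimodule through $\varphi$. These bimodules play the role of $F$-valued points of $D$. The first lemma is our Nullstellensatz. Realizing a prescribed bimodule inside a division ring is a technique of Cohn and Schofield; see \cite{Sc2}.

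\begin{lem}\label{lem: null}
Let $M$ be an $(F,D)$-bimodule. There are an extension $F'$ of $F$, an embedding $\varphi:D\to F'$, and an injective map of $(F,D)$-bimodules $M\to F'_\varphi$. If $M\neq 0$, the induced map $F'\otimes_FM\to F'_\varphi$ is surjective.
\end{lem}
\begin{proof}
By (C1), applied over $k$, there is a division algebra $K$ containing both $F$ and $D$. The $(K,K)$-bimodule $U=K\otimes_FM\otimes_DK$ contains $M$ as an $(F,D)$-sub-bimodule. By (C2), the tensor ring of $U$ lies in a division algebra $F'$. We take for $\varphi$ the inclusion $D\subseteq K\subseteq F'$. The last assertion holds because $F'_\varphi$ is one-dimensional over $F'$.
\end{proof}

\begin{prop}\label{prop: mono}
Let $E\subseteq D$ be division algebras. Then $\Kd_r(E)\le\Kd_r(D)$, with equality if $D$ is finite-dimensional as a right $E$-vector space.
\end{prop}
\begin{proof}
The functor $-\otimes_ED$ is exact and faithful and takes $F\otimes E$ to $F\otimes D$. This gives the inequality. If $D=d_1E\oplus\cdots\oplus d_pE$, then $F\otimes D$ is a direct sum of $p$ copies of $F\otimes E$ as an $(F,E)$-bimodule. Every $(F,D)$-sub-bimodule is an $(F,E)$-sub-bimodule, so the reverse inequality holds.
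\end{proof}

A ring with Krull dimension need not be noetherian. A bound that holds for all $F$, however, forces the ascending chain condition.

\begin{prop}\label{prop: noeth}
If $\Kd_r(D)<\infty$, then $F^{\op}\otimes D$ is right noetherian for every division algebra $F$, and every division subalgebra of $D$ is finitely generated.
\end{prop}
\begin{proof}
Suppose that $N_0\subsetneq N_1\subsetneq\cdots$ are sub-bimodules of $F\otimes D$, and let $N$ be their union. By Lemma \ref{lem: null} and (C1), there are a single extension $F'$ of $F$, embeddings $\varphi_i:D\to F'$, and bimodule maps $f_i:N\to F'_{\varphi_i}$ with kernel $N_i$. Each element of $N$ is killed by all but finitely many of the $f_i$, so we obtain a map of $(F',D)$-bimodules
$$f:\ F'\otimes_FN\ \longrightarrow\ \bigoplus_{i\ge0}F'_{\varphi_i}.$$
If $x\in N_{i+1}\setminus N_i$, then the last nonzero coordinate of $f(1\otimes x)$ is the $i$th. Hence the image of $f$ is infinite-dimensional over $F'$. It lies in a direct sum of one-dimensional bimodules, and so it is an infinite direct sum of simple bimodules.

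An infinite direct sum of nonzero modules has $\Kdim\ge n$ for every $n$. This follows from (K) by induction on $n$, on splitting the index set into infinitely many infinite parts. As the image of $f$ is a subquotient of $F'\otimes D$, we get $\Kd_r(D)=\infty$, a contradiction.

The second assertion follows as in \cite{RSW}. If some division subalgebra is not finitely generated, there is a chain $E_1\subsetneq E_2\subsetneq\cdots$ of division subalgebras. The element $e\otimes1-1\otimes e$ vanishes in $D\otimes_{E_i}D$ exactly when $e\in E_i$. So the kernels of the maps $D\otimes D\to D\otimes_{E_i}D$ form a strictly ascending chain of sub-bimodules, which is impossible.
\end{proof}

We turn to upper bounds. If $A$ is an Ore domain, every $(F,Q(A))$-sub-bimodule $N$ of $F\otimes Q(A)$ is generated by $N\cap(F\otimes A)$. Therefore
\begin{equation}\label{eq: loc}
\Kdim(F\otimes Q(A))\ \le\ \Kdim(F\otimes A),
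\end{equation}
where $F\otimes A$ is regarded as an $(F,A)$-bimodule.

\begin{prop}\label{prop: ore}
For every division algebra $D$ we have $\Kd(D(t;\sigma,\delta))\le\Kd(D)+1$.
\end{prop}
\begin{proof}
We may assume that $\Kd(D)<\infty$. By Proposition \ref{prop: noeth}, $F^{\op}\otimes D[t;\sigma,\delta]$ is a skew polynomial ring over a right noetherian ring of Krull dimension at most $\Kd(D)$. So \eqref{eq: loc} gives the bound for $\Kd_r$. The opposite of $D[t;\sigma,\delta]$ is a skew polynomial ring over $D^{\op}$, and the same argument applies to it.
\end{proof}

\begin{prop}\label{prop: pbw}
If $A$ is a domain of PBW type in $n$ variables, then $\Kd(Q(A))\le n\le\GKdim(A)$.
\end{prop}
\begin{proof}
Let $B\subseteq\gr A$ be as in the definition. The ring $F^{\op}\otimes B$ is obtained from the division ring $F^{\op}$ by $n$ skew polynomial or skew Laurent extensions, so it has right Krull dimension at most $n$. The same bound therefore holds for the finitely generated $(F,B)$-bimodule $F\otimes\gr A$. Since $\mathbb N^r$ is well ordered, the map $N\mapsto\gr N$ on sub-bimodules of $F\otimes A$ preserves strict inclusions. Thus $\Kdim(F\otimes A)\le n$, and $\Kd_r(Q(A))\le n$ by \eqref{eq: loc}. The hypothesis is left-right symmetric, so $\Kd(Q(A))\le n$.

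Let $V$ be a subframe of $A$ containing lifts of all the homogeneous components of the $n$ variables of $B$. Then $\gr(V^j)$ contains every ordered monomial of degree at most $j$ in these variables. Hence $\dim_kV^j\ge\binom{j+n}{n}$, and $\GKdim(A)\ge n$.
\end{proof}

\section{Infinite-dimensional extensions}
\label{sec: inf}

A bimodule of infinite left dimension may well be simple. For instance, $D$ is a simple $(E,D)$-bimodule for every division subalgebra $E$. The next lemma says that this cannot persist when the left scalars are enlarged.

\begin{lem}\label{lem: one}
If an $(F,D)$-bimodule $M$ is infinite-dimensional over $F$, then $\Sdim(M)\ge1$.
\end{lem}
\begin{proof}
We construct extensions $F=F_0\subseteq F_1\subseteq\cdots$ and sub-bimodules $N_i\subseteq F_i\otimes_FM$ of codimension $i$ over $F_i$, with $N_{i+1}\subseteq F_{i+1}\otimes_{F_i}N_i$. Put $N_0=M$. Suppose that $N_i$ has been constructed. It is nonzero, since it has finite codimension in an infinite-dimensional space. By Lemma \ref{lem: null}, for some extension $F_{i+1}$ of $F_i$ the bimodule $F_{i+1}\otimes_{F_i}N_i$ has a one-dimensional quotient. We take $N_{i+1}$ to be the kernel.

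Let $F'=\bigcup F_i$. The bimodules $F'\otimes_{F_i}N_i$ form a descending chain in $F'\otimes_FM$, and the $i$th has codimension $i$. By (K), $\Kdim(F'\otimes_FM)\ge1$.
\end{proof}

\begin{thm}\label{thm: strict}
Let $E\subseteq D$ be division algebras such that $D$ is infinite-dimensional as a left $E$-vector space. Then
$$\Kd_r(D)\ \ge\ \Kd_r(E)+1.$$
\end{thm}
\begin{proof}
We prove the following statement by induction on $n\ge0$: if $M$ is an $(F,E)$-bimodule with $\Kdim(M)\ge n$, then the $(F,D)$-bimodule $M\otimes_ED$ has $\Sdim(M\otimes_ED)\ge n+1$.

Let $n=0$, so that $M\neq0$. If $\{d_\alpha\}$ is a left basis of $D$ over $E$, then $M\otimes_ED=\bigoplus_\alpha M\otimes d_\alpha$ is infinite-dimensional over $F$. So Lemma \ref{lem: one} applies.

Let $n\ge1$. By (K) there are sub-bimodules $M_0\supseteq M_1\supseteq\cdots$ of $M$ with $\Kdim(M_i/M_{i+1})\ge n-1$ for all $i$. By the inductive hypothesis, there are extensions $F_i$ of $F$ such that
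$$\Kdim\left(F_i\otimes_F(M_i/M_{i+1})\otimes_ED\right)\ \ge\ n.$$
By (C1) we may replace all the $F_i$ by a single extension $F'$. By exactness, the displayed bimodules are then the successive quotients of the descending chain $F'\otimes_FM_i\otimes_ED$ in $F'\otimes_FM\otimes_ED$. Now (K) completes the induction.

The theorem follows on taking $M=F\otimes E$, for which $M\otimes_ED=F\otimes D$.
\end{proof}

\begin{cor}\label{cor: artin}
Let $E\subseteq D$ be division algebras with $\Kd(E)<\infty$. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $D$ is finite-dimensional as a left $E$-vector space;
\item $D$ is finite-dimensional as a right $E$-vector space;
\item $\Kd(D)=\Kd(E)$.
\end{enumerate}
In particular, they hold if $D\cong E$.
\end{cor}
\begin{proof}
If (ii) holds, then $\Kd_r(D)=\Kd_r(E)<\infty$ by Proposition \ref{prop: mono}, and so (i) holds by Theorem \ref{thm: strict}. Passing to opposite algebras gives the converse. If (i) and (ii) both hold, then Proposition \ref{prop: mono}, applied on both sides, gives (iii). If both fail, then Theorem \ref{thm: strict}, applied on both sides, gives $\Kd(D)\ge\Kd(E)+1$.
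\end{proof}

For stratiform division rings, the equivalence of (i) and (ii) is due to Schofield \cite[Corollary 26]{Sc}. The last assertion was conjectured by Bell \cite[Section 3]{Bell1} for quotient division algebras of domains of finite GK dimension; it now holds for all the domains in Theorem \ref{thm: chain}, and for every division subalgebra of their quotient rings.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Part (1) follows from the definition and Proposition \ref{prop: mono}. If $\Kd(E)=\infty$, then (2) and (3) follow from (1); otherwise they follow from Corollary \ref{cor: artin}. The first assertion of (4) follows from (2) and Proposition \ref{prop: ore}. The second follows from the first and from (3), because $\Kd(k)=0$. Parts (5) and (6) are Propositions \ref{prop: pbw} and \ref{prop: noeth}.
\end{proof}

To treat towers we need the following inequality. It is a leading-term argument of the kind used in \cite{Z}, and we include the short proof.

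\begin{lem}\label{lem: ldore}
For every division algebra $E$ we have $\Ld(E(t;\sigma,\delta))\ge\Ld(E)+1$.
\end{lem}
\begin{proof}
Let $U$ be a subframe of $E$, let $V=U+kt$, and let $W\ne0$ be a finite-dimensional subspace of $E(t;\sigma,\delta)$. Put $b=\partial_V(W)$. After multiplying $W$ on the right by a common denominator, we may assume that $W\subseteq E[t;\sigma,\delta]$. Let $L_j(W)$ be the space of coefficients of $t^j$, written on the left, of the elements of $W$ of degree at most $j$. Put $n_j=\dim_kL_j(W)$, so that $\sum n_j=\dim_kW$. We have
$$L_j(VW)\ \supseteq\ UL_j(W)+\sigma(L_{j-1}(W)).$$
It follows that $b\ge\sum_j\max(n_{j-1}-n_j,0)\ge\max_jn_j\ge 1$. This proves the lemma when $\Ld(E)=0$. Otherwise, suppose that $\partial_U(L)\ge c(\dim_kL)^{(d-1)/d}$ for all nonzero finite-dimensional $L\subseteq E$. Then
$$b\ \ge\ c\sum_{n_j>0}n_j^{1-1/d}\ \ge\ c\,b^{-1/d}\dim_kW,$$
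and so $b\ge(c\dim_kW)^{d/(d+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: chain}]
By Theorem \ref{thm: main} (1) and (2) we have $m\le\Kd(Q(A))$. So it is enough to show that $\Kd(Q(A))\le\GKdim(A)$. In case (a) this is Theorem \ref{thm: main} (5). In case (b), let $n$ be the number of steps of the form $E\subseteq E(t;\sigma,\delta)$. Then $\Kd(Q(A))=n$ by Theorem \ref{thm: main} (3) and (4). Lemma \ref{lem: ldore} and the monotonicity of $\Ld$ give $n\le\Ld(Q(A))\le\GKdim(A)$.
\end{proof}

\section{Estimates}
\label{sec: estimates}

In this section we prove Theorems \ref{thm: cubic} and \ref{thm: gap}. An infinite-dimensional extension need not visibly contain a transcendental element. We produce one by adjoining \emph{noncommuting} scalars. This takes the place of the sequences of generic elements used in \cite{Sm, Bell1}.

Let $G$ be the free group on $t_1,t_2,\ldots$, with a fixed bi-invariant total order. For a $k$-vector space $M$, let $\wh M$ be the space of formal sums $\sum_{g\in G}m_gg$ with well-ordered support. If $D$ is a division algebra, then $\wh D$ is a division algebra in which $D$ commutes with $\wh k$, by the theorem of Mal'cev and Neumann \cite{Ne}. If $M$ is a $(\Delta,D)$-bimodule, then $\wh M$ is a $(\wh\Delta,\wh D)$-bimodule. A basis of a finite-dimensional left $\Delta$-subspace $N$ of $M$ is also a left $\wh\Delta$-basis of $\wh N$. Likewise, a finite-dimensional $k$-space $W$ gives a right $\wh k$-space $\wh W$ of the same dimension.

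If $V$ is a subframe of $D$ with basis $x_1,\ldots,x_s$, we call
$$y=x_1t_1+\cdots+x_st_s\ \in\ \wh D$$
the \emph{generic element} of $V$.

\begin{lem}\label{lem: generic}
Let $V$ be a subframe that generates the division algebra $D$, and let $y$ be its generic element. Let $\Delta$ be a division algebra and let $M$ be a $(\Delta,D)$-bimodule.
\begin{enumerate}
\item A finite-dimensional left $\Delta$-subspace $N$ of $M$ with $NV\subseteq N$ satisfies $ND\subseteq N$.
\item If $\xi\in M$ and $\Delta\xi D$ is infinite-dimensional over $\Delta$, then $\xi,\xi y,\xi y^2,\ldots$ are left linearly independent over $\wh\Delta$.
\item If $\dim_kD=\infty$, then $1,y,y^2,\ldots$ are right linearly independent over $\wh k$.
\end{enumerate}
\end{lem}
\begin{proof}
If $d\ne0$ and $Nd\subseteq N$, then $Nd=N$ by comparing dimensions. So the elements $d$ with $Nd\subseteq N$ form a division subalgebra, and (1) follows.

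In (2), part (1) shows that the spaces $\Delta\xi V^j$ increase strictly with $j$. Fix $j\ge1$, and choose a left $\Delta$-linear map $\lambda:M\to\Delta$ that vanishes on $\xi V^{j-1}$ but not on $\xi V^j$. Applying it to coefficients gives a left $\wh\Delta$-linear map $\wh M\to\wh\Delta$. This map kills $\xi y^i$ for $i<j$, and it sends $\xi y^j$ to
$$\sum_{i_1,\ldots,i_j}\lambda(\xi x_{i_1}\cdots x_{i_j})\,t_{i_1}\cdots t_{i_j}.$$
The sum is nonzero, because the words $t_{i_1}\cdots t_{i_j}$ are distinct. This proves (2). When $\Delta=k$, $M=D$ and $\xi=1$, the extended map is also right $\wh k$-linear, which proves (3).
\end{proof}

Let $X$ be a finite-dimensional right $\wh k$-subspace of $\wh D$, let $y\in\wh D$, and let $\beta$ be the right $\wh k$-dimension of $(X+yX)/X$. We define right $\wh k$-subspaces
$$X(y,j)\ =\ \{w\in X~:~y^iw\in X\ \text{for}\ 0\le i\le j\}.$$
Then $X(y,j+1)$ is the kernel of the map $X(y,j)\to(X+yX)/X$ given by $w\mapsto y^{j+1}w$. Also, if $X+yX=X\oplus Z$, then $\sum_{i\le j}y^iX=X+\sum_{i<j}y^iZ$. Therefore
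\begin{equation}\label{eq: count}
\dim_{\wh k}X(y,j)\ \ge\ \dim_{\wh k}X-j\beta,\qquad\quad \dim_{\wh k}\sum_{i=0}^jy^iX\ \le\ \dim_{\wh k}X+j\beta.
\end{equation}
Letting $j\to\infty$ in the second inequality gives the following fact.
\begin{enumerate}
\item[($*$)] If $w_1,\ldots,w_r\in X$ and the elements $y^iw_l$, with $i\ge0$ and $1\le l\le r$, are right linearly independent over $\wh k$, then $r\le\beta$.
\end{enumerate}
When $X=\wh W$ and $y\in\wh V$, we have $\beta\le\partial_V(W)$.

\begin{prop}\label{prop: key}
In the situation of Lemma \ref{lem: generic} (2), every finite-dimensional $k$-subspace $W$ of $D$ satisfies
$$\dim_\Delta(\Delta\xi W)\cdot\partial_V(W)\ \ge\ \dim_kW.$$
\end{prop}
\begin{proof}
Put $N=\Delta\xi W$ and $r=\dim_\Delta N$, and suppose that $r\,\partial_V(W)<\dim_kW$. By \eqref{eq: count} there is a nonzero $w\in\wh W(y,r)$. The $r+1$ elements $\xi y^iw$, $0\le i\le r$, lie in $\wh N$. They are left linearly independent over $\wh\Delta$, by Lemma \ref{lem: generic} and because $w$ is invertible in $\wh D$. This is impossible, since $\wh N$ has dimension $r$.
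\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: gap}]
Suppose that $D$ is finite-dimensional as a left vector space over a subfield $k(x)$. Then $D^{\op}$ embeds in a matrix ring over $k(x)$, so $D$ satisfies a polynomial identity and $\GKdim(D)\le1$. By Kaplansky's theorem the first alternative holds. We therefore assume that $D$ is left infinite-dimensional over every subfield $k(x)$, including $k$ itself.

Choose a subframe $V$ that generates $D$. By Proposition \ref{prop: key}, it is enough to find $\Delta$, $M$ and $\xi$ such that $\Delta\xi D$ is infinite-dimensional and
\begin{equation}\label{eq: cut}
\dim_\Delta(\Delta\xi W)\ \le\ \partial_V(W)\qquad\text{for all }W.
\end{equation}

If $D$ contains an element $x$ that is transcendental over $k$, we may assume that $x\in V$. We take $\Delta=k(x)$, $M=D$ and $\xi=1$. Then \eqref{eq: cut} follows from ($*$), with $x$ in place of $y$.

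Now suppose that $D$ is algebraic over $k$, and let $y$ be the generic element of $V$. Let $R=\wh k^{\op}[Y]$ be the polynomial ring in a central variable $Y$, and let $\Delta$ be its quotient division algebra. The subring $D\otimes\wh k$ of $\wh D$ is an $(R,D)$-bimodule, where $Y$ acts as left multiplication by $y$ and where $\wh k$ and $D$ act by right multiplication. We put
$$M=\Delta\otimes_R(D\otimes\wh k),\qquad \xi=1\otimes1.$$
Then $\xi\neq0$ by Lemma \ref{lem: generic} (3). If $w_1,\ldots,w_r\in W$ and the $\xi w_l$ are independent over $\Delta$, then the $w_l$ are independent over $R$. Thus \eqref{eq: cut} again follows from ($*$).

Suppose that $P=\Delta\xi D$ has finite dimension $p$ over $\Delta$. Let $a\in D$ and let $L=k(a)$, a finite extension of $k$. Since $\wh k\otimes L=\wh L$ is a division algebra, $R\otimes L$ is a domain, and so is its Ore localization $\Delta\otimes L$. The latter is finite-dimensional over $\Delta$, hence is a division algebra. As $P$ is a nonzero vector space over $\Delta\otimes L$, we get $[L:k]\le p$. Thus $D$ is algebraic of bounded degree, and so it is locally finite-dimensional by Jacobson's theorem \cite{J}. Since $D$ is finitely generated, this gives $\dim_kD<\infty$, a contradiction. This proves the dichotomy.

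Finally, let $D$ be any division algebra with $\Ld(D)<2$. By monotonicity, each finitely generated division subalgebra satisfies the first alternative, and so has GK dimension at most $1$. Hence $\Ld(D)\le\GKdim(D)\le1$.
\end{proof}

For Theorem \ref{thm: cubic} we also need an estimate for multiplication on the right. It is a variant of an estimate in \cite[Section 4]{Bell2}, and we prove it using filtrations of Harder--Narasimhan type.

\begin{lem}\label{lem: slope}
Let $V$ be a subframe that generates the division algebra $D$, and let $E$ be a division subalgebra over which $D$ is left infinite-dimensional. Let $W$ be a finite-dimensional $k$-subspace of $D$, and let $b=\dim_k(WV)-\dim_kW$. Then:
\begin{enumerate}
\item $\dim_k(W\cap N)\le b\dim_EN$ for every finite-dimensional left $E$-subspace $N$ of $D$;
\item $\dim_{\wh k}X\le b\dim_{\wh E}(\wh EX)$ for every right $\wh k$-subspace $X$ of $\wh W$.
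\end{enumerate}
\end{lem}
\begin{proof}
For a finite-dimensional $k$-subspace $Z$ of $D$ and a real number $\lambda>0$, let
$$\phi_Z(\lambda)\ =\ \max_N\left(\dim_k(Z\cap N)-\lambda\dim_EN\right),$$
where $N$ runs over the finite-dimensional left $E$-subspaces of $D$. Let $\lambda$ be irrational. Then all maximizing subspaces have the same dimension. Suppose that $Z\subseteq Z'$, and that $N$ and $N'$ are maximizing for $Z$ and $Z'$ respectively. Then
$$\dim_k\frac{Z'\cap(N+N')}{Z'\cap N'}\ \ge\ \dim_k\frac{Z\cap N}{Z\cap N\cap N'}\ \ge\ \lambda\dim_E\frac{N}{N\cap N'}\ =\ \lambda\dim_E\frac{N+N'}{N'}.$$
So $N+N'$ is maximizing for $Z'$, and hence $N\subseteq N'$. It follows that there is a unique maximizing subspace $N_\lambda(Z)$, and that it increases with $Z$. By uniqueness, $N_\lambda(Zx)=N_\lambda(Z)x$ for $x\ne0$. Consequently
$$N_\lambda(W)V\ \subseteq\ N_\lambda(WV).$$
The function $\phi_Z$ is continuous and piecewise linear, with slope $-\dim_EN_\lambda(Z)$. It tends to $\dim_kZ$ as $\lambda\to0$ and vanishes for large $\lambda$. Therefore
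$$b\ =\ \int_0^\infty\left(\dim_EN_\lambda(WV)-\dim_EN_\lambda(W)\right)d\lambda.$$
The integrand is nonnegative. By Lemma \ref{lem: generic} (1), no nonzero finite-dimensional left $E$-subspace of $D$ is stable under right multiplication by $V$. So the integrand is at least $1$ whenever $N_\lambda(W)\neq0$. Given $N\ne0$, this is the case for all irrational $\lambda<\dim_k(W\cap N)/\dim_EN$. This proves (1).

For (2), choose a left $E$-basis of $EW$, and use it to identify $\wh EX$ with a left subspace of $\wh E^s$. This subspace is stable under conjugation by $G$, which acts on each coordinate by an automorphism of $\wh E$. So the entries of its reduced echelon basis commute with $G$. Such entries lie in $E$. Indeed, if $1\ne g\in G$ and $h\in G$ does not commute with $g$, then the sequence $(h^igh^{-i})_{i\in\mathbb Z}$ is strictly monotone, so it cannot lie in a well-ordered support. Thus $\wh EX=\wh N$ for a left $E$-subspace $N$ of $EW$. Then $X\subseteq\wh{W\cap N}$, and (2) follows from (1).
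\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cubic}]
We allow any $m\ge2$ in the argument. For $1\le i\le m-1$, let $U_i$ be a subframe that generates $D_i$, and let $y_i\in\wh D_i$ be its generic element. By Lemma \ref{lem: generic} (2), the powers of $y_i$ are left linearly independent over $\wh D_{i-1}$. Let $U=\sum U_i$, and choose a nonzero $a\in A$ and $h\ge1$ with $aU\subseteq V^h$. For $n\geq 1$ put
$$W=V^n,\qquad b=\dim_kV^{n+h}-\dim_kV^n,\qquad \rho=(\dim_kW)/b.$$
Then $\partial_U(W)\le b$ and $\dim_k(WV)-\dim_kW\le b$. There is $c_0>0$ such that $\rho\ge c_0n$ for infinitely many $n$. Otherwise, for every $C$ we would have $\dim_kV^{n+h}\ge(1+C/n)\dim_kV^n$ for all large $n$, which gives $\GKdim(A)\ge C/h$.

For a right $\wh k$-subspace $X$ of $\wh W$, let $r_i(X)$ be the left $\wh D_i$-dimension of $\wh D_iX$. We make three observations.

First,
\begin{equation}\label{eq: first}
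b\ \ge\ r_1(\wh W).
\end{equation}
To see this, let $w_1,\ldots,w_r\in W$ be a left $D_1$-basis of $D_1W$. The $w_l$ are left independent over $\wh D_1$ and commute with $\wh k$. So Lemma \ref{lem: generic} (3) shows that the elements $y_1^jw_l$ are right independent over $\wh k$, and ($*$) applies.

Second, for $2\le i\le m-1$ and every $p\ge0$,
\begin{equation}\label{eq: step}
r_{i-1}(X)\ \ge\ \sum_{j=0}^pr_i\left(X(y_i,j)\right).
\end{equation}
To see this, choose sets $B_p\subseteq\cdots\subseteq B_0$ such that $B_j\subseteq X(y_i,j)$ is a left basis of $\wh D_iX(y_i,j)$. The elements $y_i^jw$ with $w\in B_j$ lie in $X$. They are left independent over $\wh D_{i-1}$, because $B_0$ is independent over $\wh D_i$ and the powers of $y_i$ are independent over $\wh D_{i-1}$.

Third, suppose that $X$ has codimension at most $(q-1)b$ in $\wh W$. Since $X+y_iX\subseteq\wh{UW}$, the space $(X+y_iX)/X$ has dimension at most $qb$. By \eqref{eq: count}, $X(y_i,j)$ then has codimension at most $((j+1)q-1)b$ in $\wh W$.

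We now start from $X=\wh W$ and apply \eqref{eq: step} for $i=2,\ldots,m-1$ in turn, writing $q_i=j+1$ at the $i$th stage. Together with \eqref{eq: first}, this gives
$$b\ \ge\ \sum_{\mathbf q}r_{m-1}(X_{\mathbf q}).$$
Here $\mathbf q=(q_2,\ldots,q_{m-1})$ runs over the tuples of positive integers with product at most $\rho/2$, and $X_{\mathbf q}$ has codimension at most $q_2\cdots q_{m-1}b\le(\dim_kW)/2$ in $\wh W$. Lemma \ref{lem: slope} (2), applied to $D_{m-1}\subseteq Q(A)$, shows that each term of the sum is at least $\rho/2$. So if $T$ is the number of tuples, then
$$\dim_kV^n\ =\ \rho b\ \ge\ \rho^2T/2.$$
If $m\ge3$, then $T\ge c_1\rho(\log\rho)^{m-3}$ for some $c_1>0$ and all large $\rho$, by the elementary estimate for divisor sums. This proves the first assertion.

Suppose now that $\dim_kV^n=o(n^3\log n)$. By the first assertion $m\le3$, and $\GKdim(A)\ge3$ if $m=3$. If $m=2$, then $T=1$ for large $\rho$, and so $\GKdim(A)\ge2$. If $m=1$, then $A$ is infinite-dimensional and $\GKdim(A)\ge1$. Thus $m\le\GKdim(A)$ in every case.
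\end{proof}

\section{Concluding remarks and questions}

The stable Krull degree is useful outside the setting of finite GK dimension. For example, if $H$ is a poly-infinite-cyclic group, then $\Kd(Q(kH))$ is the Hirsch length of $H$ by Theorem \ref{thm: main} (4), even when $H$ has exponential growth. So the Hirsch length bounds the length of every chain of infinite-dimensional extensions in $Q(kH)$.

The main question left open is whether
$$\Kd(Q(A))\ \le\ \GKdim(A)$$
for every finitely generated Ore domain $A$. A positive answer would give Zhang's conjecture in full. By Proposition \ref{prop: noeth}, it would also show that $Q(A)\otimes Q(A)^{\op}$ is noetherian whenever $\GKdim(A)$ is finite, so it may be considerably harder than the conjecture. The argument of Section \ref{sec: estimates} gains only a logarithm for each step after the third, because the codimensions in \eqref{eq: step} multiply from one step to the next.

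We also do not know whether $\Kd(Q(A))=\GKdim(A)$ whenever $\gr A$ is a finitely generated commutative domain for a finite-dimensional filtration, or whether $\Kd_r(D)=\Kd_r(D^{\op})$ always holds. Finally, Corollary \ref{cor: artin} says that the left and right dimensions of $D$ over $E$ are finite together, but not that they are equal. Lauritzen and Thomsen \cite{LT} have recently studied their equality by means of bimodule duality, for the Weyl skew fields and many other examples. We ask whether equality holds whenever $\Kd(E)<\infty$.

\begin{thebibliography}{99}

\bibitem{Bell1} J. P. Bell. Division algebras of Gelfand-Kirillov transcendence degree 2. \emph{Israel J. Math.} {\bf 171} (2009), 51--60.

\bibitem{Bell2} J. P. Bell. Transcendence degree of division algebras. arXiv:1002.4915 (2010).

\bibitem{BK} W. Borho and H. Kraft. \"Uber die Gelfand-Kirillov-Dimension. \emph{Math. Ann.} {\bf 220} (1976), 1--24.

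\bibitem{Co1} P. M. Cohn. Rings with a weak algorithm. \emph{Trans. Amer. Math. Soc.} {\bf 109} (1963), 332--356.

\bibitem{Co2} P. M. Cohn. \emph{Skew fields: theory of general division rings.} Cambridge Univ. Press, Cambridge, 1995.

\bibitem{Co3} P. M. Cohn. \emph{Free ideal rings and localization in general rings.} Cambridge Univ. Press, Cambridge, 2006.

\bibitem{DK} C. De Concini and V. G. Kac. Representations of quantum groups at roots of 1, in \emph{Operator algebras, unitary representations, enveloping algebras, and invariant theory}, Progr. Math. 92, pp. 471--506, Birkh\"auser, Boston, 1990.

\bibitem{GK} I. M. Gelfand and A. A. Kirillov. Sur les corps li\'es aux alg\`ebres enveloppantes des alg\`ebres de Lie. \emph{Publ. Math. IHES} {\bf 31} (1966), 5--19.

\bibitem{J} N. Jacobson. Structure theory for algebraic algebras of bounded degree. \emph{Ann. of Math.} (2) {\bf 46} (1945), 695--707.

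\bibitem{LT} N. Lauritzen and J. F. Thomsen. Bimodule duality and Artin's problem for skew field extensions. arXiv:2610.15469 (2026).

\bibitem{MR} J. C. McConnell and J. C. Robson. \emph{Noncommutative Noetherian rings}, revised edition. Graduate Studies in Mathematics, no. 30. American Mathematical Society, Providence, 2001.

\bibitem{Ne} B. H. Neumann. On ordered division rings. \emph{Trans. Amer. Math. Soc.} {\bf 66} (1949), 202--252.

\bibitem{Re} R. Resco. Dimension theory for division rings. \emph{Israel J. Math.} {\bf 35} (1980), 215--221.

\bibitem{RSW} R. Resco, L. W. Small and A. R. Wadsworth. Tensor products of division rings and finite generation of subfields. \emph{Proc. Amer. Math. Soc.} {\bf 77} (1979), 7--10.

\bibitem{Sc2} A. H. Schofield. \emph{Representations of rings over skew fields.} London Math. Soc. Lecture Note Series 92, Cambridge Univ. Press, Cambridge, 1985.

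\bibitem{Sc} A. H. Schofield. Stratiform simple artinian rings. \emph{Proc. London Math. Soc.} {\bf 53} (1986), 267--287.

\bibitem{Sm} A. Smoktunowicz. There are no graded domains with GK dimension strictly between $2$ and $3$. \emph{Invent. Math.} {\bf 164} (2006), 635--640.

\bibitem{St} J. T. Stafford. Dimensions of division rings. \emph{Israel J. Math.} {\bf 45} (1983), 33--40.

\bibitem{YZ} A. Yekutieli and J. J. Zhang. Homological transcendence degree. \emph{Proc. London Math. Soc.} (3) {\bf 93} (2006), 105--137.

\bibitem{Z} J. J. Zhang. On lower transcendence degree. \emph{Adv. Math.} {\bf 139} (1998), 157--193.

\end{thebibliography}
\end{document}
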